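# Nonlinear Stability of the Jordan Frames of Power-Law Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domènech and Sasaki found that matter can experience super-inflation, or a bounce, while the Einstein frame undergoes power-law inflation. Their analysis concerns a single homogeneous solution. We treat both examples in the full nonlinear theory on the three-torus, without symmetry and with a gravitating electromagnetic field. Super-inflation is stable, and the blue index of a massless spectator curvaton is the same for all nearby geometries and all states with bounded occupation numbers. The bounce on the power-law attractor is unstable. Arbitrarily close to it, however, lies an open set of initial data whose Jordan frame bounces, is causally geodesically complete and has bounded curvature. Around the isotropic rolling-down solutions this holds if and only if $\gamma>\sqrt{3p}$, where $\gamma$ is the coupling and $p$ the power-law index. Finally, in homogeneous geometries, the back-reaction of non-degenerate classical curvaton fluctuations makes the Jordan age finite for every coupling function.

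## I. INTRODUCTION

In scalar-tensor gravity, matter couples minimally to a Jordan metric $\tilde g=\Omega^2(\varphi)g$, while the field equations are simplest for the Einstein metric $g$. The two metrics can describe very different histories. Domènech and Sasaki [1] made this explicit for power-law inflation [2]. In units $M_{pl}=1$, this model has $V=V_0e^{-\lambda\varphi}$ and $a\propto t^p$, with $\lambda>0$ and $p=2/\lambda^2>1$. They considered

$$
\Omega_1=e^{-\beta\varphi},\qquad \Omega_2=1+e^{-\beta\varphi},\qquad \beta=\gamma\lambda/2 . \tag{1}
$$

For $1<\gamma<p$ the first frame super-inflates and gives a curvaton a blue spectrum. For $\gamma>p$ the second frame bounces, so that matter does not meet the big bang.

Both conclusions were drawn on the exact attractor. This is a serious restriction for the bounce, because the attractor repels towards the past.

Non-singular Jordan frames are well known in homogeneous cosmology. Mimoso and Wands [3] studied anisotropic examples, and attribute the Brans-Dicke condition $\omega<-4/3$ to Nariai. Kaloper and Olive [4] analysed complete Friedmann frames and stressed that gravitons still see the Einstein frame singularity. Ref. [5] gives a more recent discussion.

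In the Einstein frame, much is known without symmetry. Power-law inflation is future stable [6], also with a Maxwell field [7]. Scalar field big bangs with positive Kasner exponents are past stable [8–10], and Ref. [9] obtains stability in both time directions. To our knowledge, neither a complete Jordan bounce nor the blue index of Ref. [1] has been established for an open set of inhomogeneous data. We establish both here.

In section II we construct a global uniform-inflaton foliation, with the estimates needed to change frame. In section III we derive the curvaton index, the sharp condition for a stable bounce, and the effect of curvaton back-reaction. Section IV summarises the results and their limits.

## II. POWER-LAW INFLATION AWAY FROM THE ATTRACTOR

The Maxwell action is conformally invariant. With a source-free electromagnetic field, the Einstein frame equations are therefore

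$$
R_{\mu\nu}=\partial_\mu\varphi\,\partial_\nu\varphi+Vg_{\mu\nu}+T^{\rm em}_{\mu\nu},\qquad \Box\varphi=-\lambda V . \tag{2}
$$

Space is a torus of any fixed size. Initial data are smooth and satisfy the constraints. A *neighbourhood* of data refers to a Sobolev norm of sufficiently high order, and a property is *stable* if it holds throughout a neighbourhood.

We use two standard facts [11]. Initial data have a unique maximal globally hyperbolic development. On compact regions, the solution and any fixed number of its derivatives depend continuously on the data (Cauchy stability).

### A. Homogeneous solutions

The Bianchi I solutions are known [12]. Write $ds^2=-dt^2+\sum_I a_I^2(dx^I)^2$, $v=a_1a_2a_3$ and $du=vV\,dt$. For $0<u<\infty$ they are

$$
\begin{aligned}
a_I&=\bar a_I\,(u+u_0)^{\frac{2}{6-\lambda^2}}\Big(\frac{u}{u+u_0}\Big)^{\frac{p_I}{2-\lambda q}},\\
\varphi&=\bar\varphi+\frac{2\lambda}{6-\lambda^2}\ln(u+u_0)+\frac{q}{2-\lambda q}\ln\frac{u}{u+u_0},
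\end{aligned} \tag{3}
$$

where $u_0\ge0$ and

$$
\sum p_I=\sum p_I^2+q^2=1,\qquad 2(\bar a_1\bar a_2\bar a_3)^2V(\bar\varphi)=6-\lambda^2 .
$$

To check this, put $H_I=\dot a_I/a_I$ and $b=(6-\lambda^2)u_0/[2(2-\lambda q)]$. Then

$$
vH_I=u+bp_I,\qquad v\dot\varphi=\lambda u+bq,\qquad 2v^2V=(6-\lambda^2)u(u+u_0). \tag{4}
$$

These satisfy $d(vH_I)/dt=vV$, $d(v\dot\varphi)/dt=\lambda vV$ and the constraint $(\sum H_I)^2-\sum H_I^2=\dot\varphi^2+2V$.

The attractor is $u_0=0$. For $u_0>0$ the solution starts as $a_I\propto t^{p_I}$, $\varphi\simeq q\ln t$. The inflaton initially rolls down if $q>0$ and up if $q<0$. The isotropic cases are $q=\pm\sqrt{2/3}$.

As $u_0\to0$ at fixed $(p_I,q)$, the data at $u=1$ converge to those of the attractor. Hence every type of Kasner beginning occurs arbitrarily close to the attractor.

### B. Nonlinear perturbations

Following Beyer, Oliynyk and Zheng [10], we use the scalar field as time, $\tau=\varphi$, with zero shift:

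$$
g=-N^2d\tau^2+h .
$$

Let $e_I$ be an orthonormal frame of $h$, and let $D$ be the connection of $h$. Define $K_{IJ}=\frac12(\partial_\tau h)(e_I,e_J)$, and transport the frame by $\partial_\tau e_I=-K_{IJ}e_J$. The remaining variables are

$$
W=N^2V,\quad E_I=Ne_I,\quad A_I=e_I(N),\quad \Gamma_{IJL}=N\,h(D_{e_I}e_J,e_L),\quad \Psi=N(\mathbf E+i\mathbf B),
$$

where $\mathbf E$ and $\mathbf B$ are the electric and magnetic fields. We write $U=(K,W,E,A,\Gamma,\Psi)$, with $E$ standing for the coordinate components $E_I^i$.

The inflaton equation becomes

$$
\ell\equiv\partial_\tau\ln N={\rm tr}K-\lambda W . \tag{5}
$$

Put $\mathcal D=ND$, so that for example $\mathcal D_IA_J=E_I(A_J)-\Gamma_{IJL}A_L$. The definitions and the $3+1$ evolution equations give

$$
\begin{aligned}
\partial_\tau W&=(2\ell-\lambda)W,\\
\partial_\tau E_I^i&=\ell E_I^i-K_{IJ}E_J^i,\\
\partial_\tau A_I&=(\ell-2\lambda W)A_I-K_{IJ}A_J+E_I({\rm tr}K),\\
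\partial_\tau \Gamma_{IJL}&=\ell\,\Gamma_{IJL}-K_{IM}\Gamma_{MJL}+\mathcal D_JK_{IL}-\mathcal D_LK_{IJ},\\
\partial_\tau K_{IJ}&=W(\delta_{IJ}-\lambda K_{IJ})-\mathcal R_{IJ}+\mathcal D_IA_J+\Psi*\bar\Psi,\\
\partial_\tau\Psi_I&=K_{IJ}\Psi_J-\lambda W\Psi_I-i\epsilon_{IJL}\mathcal D_J\Psi_L .
\end{aligned} \tag{6}
$$

Here $*$ denotes a bilinear expression with constant coefficients. With $\Gamma_J=\Gamma_{LJL}$, the rescaled spatial Ricci tensor is

$$
\mathcal R_{IJ}=N^2{\rm Ric}(h)_{IJ}=E_L(\Gamma_{IJL})-E_I(\Gamma_J)+\Gamma*\Gamma+A*\Gamma .
$$

The momentum and Hamiltonian constraints state that

$$
\mathcal M_I=E_J(K_{IJ})-E_I({\rm tr}K),\qquad \mathcal H=E_I(\Gamma_I)
$$

are equal to polynomials in $U$.

We add $\mathcal M_I$ to the $A$ equation, $\delta_{IL}\mathcal M_J-\delta_{IJ}\mathcal M_L$ to the $\Gamma$ equation, and $-\delta_{IJ}\mathcal H$ to the symmetrised $K$ equation. In each case we subtract the corresponding polynomial. Every solution of (2) then obeys

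$$
\partial_\tau U=S^IE_I^i\,\partial_iU+P(U), \tag{7}
$$

with constant matrices $S^I$ and a polynomial $P$.

The $S^I$ are symmetric for the norm $|K|^2+W^2+|E|^2+|A|^2+\frac12|\Gamma|^2+|\Psi|^2$. Indeed, $\langle U,\xi_IS^IU'\rangle=Q(U,U')+Q(U',U)$, where

$$
Q(U,U')=K_{IJ}\big(\xi_IA'_J+\xi_I\Gamma'_J-\xi_L\Gamma'_{IJL}\big)-{\rm tr}K\,\xi_J\Gamma'_J+{\rm Re}\Psi\cdot(\xi\times{\rm Im}\Psi').
$$

The big bang and the inflationary future are equilibria of (6) and (7):

$$
U_-:\ K={\rm diag}(p_I/q),\qquad\qquad U_+:\ K=\frac{\mathbb 1}{\lambda},\quad W=W_+\equiv\frac{3}{\lambda^2}-\frac12 .
$$

All other components vanish. For $U_-$ we assume $q>0$ and all $p_I>0$. Put $X=U-U_\pm$. Let $Y=(W,E,A,\Gamma,\Psi)$ at $U_-$, and $Y=X$ at $U_+$.

**Lemma.** *Fix $m\ge2$. There are $n$ and $\mu>0$ with the following property. If $\delta_0=\|X(\tau_0)\|_{H^n}$ is sufficiently small, the solution and its foliation extend to all $s=\pm(\tau-\tau_0)\ge0$, and*

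$$
\|X\|_{C^1}\lesssim\delta_0,\qquad \|Y\|_{C^m}\lesssim\delta_0e^{-\mu s}. \tag{8}
$$

*Proof.* We use the strategy of Ref. [8], which combines pointwise decay, a crude high-order energy estimate and interpolation. Assume, as a bootstrap hypothesis, that $\|X\|_{C^1}\le\varepsilon$.

Every spatial derivative in (6) is multiplied by $E$, which is part of $Y$. Hence, at each point,

$$
|\partial_\tau Y-L_\pm Y|\lesssim\varepsilon|Y|
$$

for a constant matrix $L_\pm$.

To find its eigenvalues, let $K$ be constant and diagonal, with entries $K_I$. For $I\ne J$, the combination $\Gamma_{IJL}-\Gamma_{JIL}$ has rate $\ell+K_L-K_I-K_J$, and these combinations determine $\Gamma$. The other blocks are diagonal or triangular. With $\kappa=1/\lambda-\lambda/2>0$, the eigenvalues are:

| variable | at $U_-$ | at $U_+$ |
|---|---|---|
| $K$ | not part of $Y$ | $-\lambda W_+$ |
| $W$ | $2/q-\lambda$ | $-2\lambda W_+$ |
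| $E$ | $(1-p_I)/q$ | $-\kappa$ |
| $A$ | $(1-p_I)/q$ | $-\kappa-2\lambda W_+$ |
| $\Gamma$ | $(1-p_I)/q,\ \ 2p_I/q$ | $-\kappa$ |
| $\Psi$ | $p_I/q$ | $\lambda/2-2/\lambda$ |

They are all positive at $U_-$ and all negative at $U_+$. In a suitable Euclidean norm, the linear flow therefore contracts in $s$ at some rate $3\mu>0$. For small $\varepsilon$ we obtain

$$
\sup|Y|\lesssim\delta_0e^{-2\mu s}.
$$

Next, apply up to $n$ derivatives to (7), integrate by parts, and use the Moser product and commutator inequalities. This gives

$$
\frac{d}{ds}\|X\|^2_{H^n}\le(2B+C_n\varepsilon)\|X\|_{H^n}^2,\qquad B=\|P'(U_\pm)\| .
$$

The constant $B$ does not depend on $n$. We choose $n$ so that $(m+2)(2\mu+B+1)\le n\mu$, and then $\varepsilon$ so that $C_n\varepsilon\le2$. Sobolev embedding and interpolation yield

$$
\|Y\|_{C^m}\lesssim\|Y\|_{L^2}^{1-\frac{m+2}{n}}\,\|Y\|_{H^n}^{\frac{m+2}{n}}\lesssim\delta_0e^{-\mu s}.
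$$

At $U_-$, the $K$ equation in (6) gives $\|\partial_\tau K\|_{C^1}\lesssim\|Y\|_{C^2}$, which is integrable. Thus $\|X\|_{C^1}\lesssim\delta_0$ at both equilibria. For small $\delta_0$ this improves the bootstrap hypothesis.

Finally, the foliation cannot end at finite $s$. With $\|X\|_{C^1}$ bounded, the energy inequality bounds every Sobolev norm, so $U$ extends smoothly to the last slice. There $N>0$ by (5), and $E$ is invertible because it obeys a linear equation. The slice thus carries smooth constrained data with $\nabla\varphi$ timelike. Local existence continues the solution and the gauge beyond it. ∎

We now join the two ends. Take a background (3) with

$$
u_0>0,\qquad q>0,\qquad p_1,p_2,p_3>0 . \tag{9}
$$

By (3) and (4), $\varphi$ increases from $-\infty$ to $\infty$, and the eigenvalues of $K$ are $(u+bp_I)/(\lambda u+bq)$. Moreover $U\to U_\pm$ as $\tau\to\pm\infty$.

Choose $T$ so that the background satisfies the hypothesis of the Lemma at $\tau=\pm T$. By Cauchy stability, nearby data have a uniform-inflaton foliation on $[-T,T]$ and satisfy the same hypothesis. The perturbed solution therefore exists on $\mathbb R\times\mathbb T^3$ and obeys (8) at both ends. By enlarging $T$ and shrinking the neighbourhood, $U$ can be kept uniformly as close to the background as we wish.

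The slices are Cauchy surfaces. This spacetime is the whole maximal development, because $\varphi$ diverges along every causal curve that leaves it.

Towards the past $\ell\simeq1/q$, so $N$ decays exponentially. The Einstein frame thus has a big bang at finite proper time, where $R=(4W-1)/N^2\to-\infty$.

Every solution (3), including the attractor, tends to $U_+$. The future half of this construction applies near all of them.

## III. THE UNIVERSE SEEN BY MATTER

Let $\alpha(\varphi)=-d\ln\Omega/d\varphi$. Since $\Omega$ is constant on each slice, $E$, $A$ and $\Gamma$ are the same in both frames, while

$$
\tilde N=\Omega N,\qquad \partial_\tau\ln\tilde N=\ell-\alpha,\qquad \tilde K=K-\alpha\mathbb 1 . \tag{10}
$$

The Jordan expansion rates are the eigenvalues of $\tilde K/\tilde N$.

### A. Super-inflationary Jordan frame

Take $\Omega_1$ with $1<\gamma<p$, that is, $\lambda/2<\beta<1/\lambda$. Near any solution (3), Eqs. (8) and (10) give, uniformly in space,

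$$
\tilde K\to(1/\lambda-\beta)\mathbb 1>0,\qquad \partial_\tau\ln\tilde N\to\lambda/2-\beta<0 .
$$

Each comoving observer reaches $\varphi=\infty$ at a finite Jordan time $\tilde t_*$, and the local Hubble rate satisfies

$$
(\tilde t_*-\tilde t)\tilde H\to\frac{p-\gamma}{\gamma-1}.
$$

The super-inflationary law of Ref. [1] is therefore stable.

We next quantise a massless spectator $\chi$ on these inhomogeneous spacetimes. To cover both frames in (1), suppose that $\alpha$ tends exponentially to $\gamma_+\lambda/2$ as $\varphi\to\infty$, with $\gamma_+<p$. Define

$$
\nu=\frac32+\frac{1-\gamma_+}{p-1}>\frac12,\qquad r=\frac{e^{-\kappa\tau}}{\kappa}.
$$

The Lagrangian density is $\frac12\varrho\,[(\partial_\tau\chi)^2-E_I(\chi)E_I(\chi)]$, with $\varrho=\Omega^2\sqrt h/N$. By (5) and (8),

$$
\partial_\tau\ln\varrho=\lambda W-2\alpha=2\nu\kappa+O(e^{-\mu\tau})
$$

in $C^m$, after reducing $\mu$ if necessary. Likewise $\partial_\tau(E/r)=O(e^{-\mu\tau})\,E/r$. The action becomes

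$$
S_\chi=\frac12\int dr\,d^3x\ r^{1-2\nu}\Big[\rho\,(\partial_r\chi)^2-G^{ab}\partial_a\chi\,\partial_b\chi\Big]. \tag{11}
$$

Here $\rho$ and $G$ are uniformly positive and bounded in $C^m$, and $|\partial_r\rho|+|\partial_rG|\lesssim r^{\mu/\kappa-1}$. These coefficients depend on position, so Fourier modes are coupled.

Let $w$ be a real classical solution, with momentum $\pi=r^{1-2\nu}\rho\,\partial_rw$. The observable $\chi[w]=\int(\pi\chi-w\pi_\chi)\,d^3x$ is then conserved. We say that a state has *bounded occupation numbers* if, on some slice and for all $w$,

$$
\langle\chi[w]^2\rangle\lesssim\|w\|^2_{H^{1/2}}+\|\pi\|^2_{H^{-1/2}} . \tag{12}
$$

In other words, its fluctuations are at most a fixed multiple of vacuum fluctuations. The choice of slice is immaterial, since wave evolution over a finite time is bounded in this norm.

Let $\chi_{\mathbf k}$ be the Fourier coefficients in our comoving coordinates, and put $\mathcal P_\chi=k^3\langle|\chi_{\mathbf k}|^2\rangle/2\pi^2$. We write $\asymp$ for equality up to two positive constants.

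**Theorem 1.** *For all data near any solution (3), and every state with bounded occupation numbers, there is $r_1>0$ such that*

$$
\mathcal P_\chi(\mathbf k,r)\asymp k^{3-2\nu}(1+kr)^{2\nu-1}\qquad(\mathbf k\ne0,\ 0<r\le r_1). \tag{13}
$$

*The constants do not depend on $\mathbf k$ or $r$. In particular, the short-scale exponent of the super-horizon spectrum is exactly*

$$
n_\chi-1=3-2\nu=\frac{2(\gamma_+-1)}{p-1}.
$$

*Proof.* First, (12) implies its own converse. Let $w'$ have data $w'=(1-\partial^2)^{-1/2}\pi$ and $\pi'=-(1-\partial^2)^{1/2}w$. It has the same norm as $w$, and the commutator of $\chi[w]$ with $\chi[w']$ has modulus equal to the right side of (12). The uncertainty relation therefore turns (12) into $\asymp$.

Fix $r_0\le r_1$, and choose $w(r_0)=0$ with $\pi(r_0)=\cos\mathbf k\cdot\mathbf x$ or $\sin\mathbf k\cdot\mathbf x$. Then $\chi[w]$ is a Fourier coefficient of $\chi$ at $r_0$. It suffices to estimate the norm of $(w,\pi)$ at $r_1$ from both sides.

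We use Littlewood–Paley projections $P_j$ [13] onto wavenumbers of order $\Lambda=2^j$, $j\ge0$. The pieces $w_j=P_jw$ and $\pi_j=P_j\pi$ obey

$$
\partial_rw_j=r^{2\nu-1}\big(\pi_j/\rho+R_j\big),\qquad
\partial_r\pi_j=r^{1-2\nu}\big(\partial_a(G^{ab}\partial_bw_j)+R_j'\big), \tag{14}
$$

where $R_j=[P_j,\rho^{-1}]\pi$ and $R'_j=\partial_a[P_j,G^{ab}]\partial_bw$. Using $L^2$ norms and the weight $\omega_j=\Lambda^{-\nu}(1+\Lambda r)^{\nu-1/2}$, set

$$
z_j=\omega_j\big(\|\pi_j\|+\Lambda r^{1-2\nu}\|w_j\|\big),\qquad
d_j=\omega_j\big(\Lambda\|R_j\|+r^{1-2\nu}\|R_j'\|\big),\qquad Z^2=\sum_j z_j^2 .
$$

The standard commutator bound is

$$
\|[P_j,f]w_l\|\lesssim2^{-j-M|j-l|}\|f\|_{C^{M+1}}\|w_l\| .
$$

Also $\omega_j/\omega_l\le2^{2\nu|j-l|}$. Taking an integer $M>2\nu+2$ and $m=M+2$, we obtain $\sum d_j^2\lesssim Z^2$, uniformly in $r$.

We claim that, uniformly in $j$ and in $r_0\le r\le r_1$,

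$$
z_j(r)\lesssim z_j(r_0)+\int_{r_0}^r d_j\,dr',\qquad z_j(r_0)\lesssim z_j(r)+\int_{r_0}^r d_j\,dr' . \tag{15}
$$

Consider first $\Lambda r\le c$, and let $\Pi=\sup\|\pi_j\|$ over $[r_0,r]$. Since $w_j(r_0)=0$ and $2\nu>1$, integrating (14) gives

$$
\Lambda r^{1-2\nu}\|w_j\|\lesssim c\,\Pi+\Lambda^\nu\!\int d_j,\qquad
\|\pi_j-\pi_j(r_0)\|\lesssim c^2\Pi+\Lambda^\nu\!\int d_j .
$$

For a small fixed $c$, these imply (15) in this range. We take $r_1\le c$, so that the block $j=0$ never leaves it.

For $\Lambda r\ge c$, define

$$
\mathcal T=r^{2\nu-1}\!\int\frac{\pi_j^2}{\rho},\qquad
\mathcal V=r^{1-2\nu}\!\int G^{ab}\partial_aw_j\partial_bw_j,\qquad
\mathcal C=\int w_j\pi_j .
$$

Then $\mathcal T+\mathcal V\asymp\Lambda z_j^2$ and $|\mathcal C|\lesssim(\mathcal T+\mathcal V)/\Lambda$. From (14),

$$
\begin{aligned}
\partial_r(\mathcal T+\mathcal V)&=\frac{2\nu-1}{r}(\mathcal T-\mathcal V)+O\big(r^{\mu/\kappa-1}(\mathcal T+\mathcal V)+\Lambda z_jd_j\big),\\
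\partial_r\mathcal C&=\mathcal T-\mathcal V+O(z_jd_j).
\end{aligned}
$$

On $c\le\Lambda r\le c'$ the integral of $1/r$ is bounded. Gronwall's inequality applied to the first equation then controls $z_j$ in either time direction.

On $\Lambda r\ge c'$, with $c'$ large, use $\mathcal F=\mathcal T+\mathcal V-(2\nu-1)\mathcal C/r$. It satisfies $\mathcal F\asymp\Lambda z_j^2$ and

$$
|\partial_r\mathcal F|\lesssim\Big(r^{\mu/\kappa-1}+\frac1{\Lambda r^2}\Big)\mathcal F+\Lambda z_jd_j .
$$

The bracket has a uniformly bounded integral, so Gronwall's inequality applies again. Joining the three ranges proves (15).

Summing the first inequality in (15) gives $Z(r)\lesssim Z(r_0)+\int Z$, and hence $Z(r)\lesssim Z(r_0)$. The second then gives $Z(r_0)\lesssim Z(r_1)+r_1Z(r_0)$. For a small fixed $r_1$ we conclude that $Z(r_1)\asymp Z(r_0)$.

Now $Z(r_1)^2$ is equivalent to the right side of (12), while $Z(r_0)^2\asymp k^{-2\nu}(1+kr_0)^{2\nu-1}$. This is (13). ∎

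For $\Omega_1$ with $1<\gamma<p$, the exponent is the blue index of Ref. [1]. It now follows without slow roll, a horizon-crossing approximation, a preferred vacuum or a homogeneous background. For asymptotically de Sitter spaces, related results on classical waves were obtained by Vasy [14].

### B. Stable Jordan bounce

We now consider any smooth $\Omega>0$ such that

$$
\alpha\to\beta\quad(\varphi\to-\infty),\qquad \alpha\to0\quad(\varphi\to+\infty),\qquad \sup|d\alpha/d\varphi|<\infty . \tag{16}
$$

This includes $\Omega_2$ with $\beta>0$, for which $\alpha=\beta/(1+e^{\beta\varphi})$.

**Theorem 2.** *Take a background (3) satisfying (9), and a coupling satisfying (16). Causal geodesic completeness of the Jordan frame holds throughout a neighbourhood of its data if and only if*

$$
\beta q>1 . \tag{17}
$$

*When (17) holds, all sufficiently nearby data have the following further properties.*

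*(i) The Jordan Riemann tensor, in the comoving orthonormal frame, is bounded and tends to zero at both ends.*

*(ii) The uniform-inflaton slices contract in every direction at early times and expand in every direction at late times.*

*(iii) For $\Omega_2$ and $q\ge\lambda/3$, their mean curvature changes sign exactly once on each comoving worldline, across a spacelike Cauchy surface.*

*Proof.* Assume (17). For small perturbations, (8) and (10) show that $\partial_\tau\ln\tilde N$ is close to $1/q-\beta<0$ at early times and tends to $\lambda/2$ at late times. Hence

$$
\tilde N\gtrsim e^{c|\tau|} \tag{18}
$$

for some $c>0$.

At early times $\tilde K$ is close to ${\rm diag}(p_I/q-\beta)$, which is negative definite because $p_I<1$. At late times $\tilde K\to\mathbb 1/\lambda$. This proves (ii).

Write the tangent of a causal Jordan geodesic as $\mathcal E(\tilde e_0+\xi_I\tilde e_I)$, where $\tilde e_0$ is the future unit normal, $\mathcal E>0$ and $|\xi|\le1$. With affine parameter $\tilde s$, the geodesic equation gives

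$$
\frac{d\ln\mathcal E}{d\tau}=-\tilde K_{IJ}\xi_I\xi_J-A_I\xi_I,\qquad \frac{d\tilde s}{d\tau}=\frac{\tilde N}{\mathcal E}.
$$

By the signs of $\tilde K$, we have $d\ln\mathcal E/d|\tau|\le|A|$ at both ends. This is integrable by (8), so $\mathcal E$ is bounded above. An inextendible causal geodesic crosses every slice. By (18), its affine length is therefore infinite in both directions.

The Gauss, Codazzi and Ricci equations express $\tilde N^2\tilde R_{abcd}$ as a polynomial in $\tilde K$, $\partial_\tau\tilde K$, $\ell-\alpha$, $A$, $\Gamma$ and the $E_I$ derivatives of $K$, $A$ and $\Gamma$. All of these are bounded, by (6), (8) and (16). Thus $|\tilde R_{abcd}|\lesssim\tilde N^{-2}$, and (i) follows from (18).

For (iii), the background has

$$
{\rm tr}\tilde K=\frac{3u+b}{\lambda u+bq}-\frac{3\beta}{1+e^{\beta\tau}} .
$$

If $q\ge\lambda/3$, this has a strictly positive $\tau$ derivative. Its limits are $1/q-3\beta<0$ and $3/\lambda>0$.

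The perturbed function is uniformly close to it everywhere, and $C^1$ close on compact intervals. It therefore has exactly one zero $\tau_b(\mathbf x)$ on each worldline. By the implicit function theorem, $\tau_b$ is $C^1$ close to a constant, so its graph is a spacelike Cauchy surface.

Conversely, suppose $\beta q<1$. For all nearby data, $\partial_\tau\ln\tilde N$ is bounded below by a positive constant at early times. Every past-directed timelike curve starting at $\tau_0$ then has length at most $\int_{-\infty}^{\tau_0}\sup_{\mathbf x}\tilde N\,d\tau<\infty$.

If $\beta q=1$, the relation $\sum(p_I-\frac13)^2=\frac23-q^2$ allows us to lower $q$ by an arbitrarily small change of the $p_I$. The resulting solution is incomplete. ∎

The isotropic rolling-down solutions have $q=\sqrt{2/3}>\lambda/3$. For $\Omega_2$, condition (17) becomes

$$
\boxed{\ \gamma>\sqrt{3p}\ } \tag{19}
$$

The asymptotic Brans-Dicke parameter obeys $2\omega+3=1/(2\beta^2)$, so (19) coincides with the homogeneous bound $\omega<-4/3$ [3]. Theorem 2 shows that this is also the exact threshold for nonlinear stability without symmetry.

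For $p>3$, condition (19) is weaker than the condition $\gamma>p$ needed for a bounce on the attractor. At $p=50$ it requires $\gamma>\sqrt{150}\approx12.2$ instead of $\gamma>50$.

We can also locate the attractor in the space of data. The Lemma applies to the beginning of an isotropic rolling-up solution after the substitution $(\varphi,\lambda)\to(-\varphi,-\lambda)$, which leaves all rates at $U_-$ positive. Near such a solution, $\varphi\to+\infty$ within finite Einstein time to the past. Then $\Omega_2\to1$, and the Jordan frame is incomplete.

Both isotropic families approach the attractor as $u_0\to0$. Hence, *for $\Omega_2$ with $\gamma>\sqrt{3p}$, the attractor lies on the common boundary of an open set of complete bounces and an open set of singular universes.*

No other coupling makes the attractor stably complete. On the solutions with $q=0$, which also approach it, $\varphi$ tends to a finite value at the big bang. Every smooth positive $\Omega$ then gives a finite Jordan age.

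### C. Curvaton back-reaction

So far the curvaton has been a spectator. We now show that this matters for the remote past.

Consider $ds^2=-dt^2+h_{ij}(t)dx^idx^j$, with $v=\sqrt{\det h}$, a homogeneous inflaton, and arbitrary smooth positive $V$ and $\Omega$. Let a statistically homogeneous classical curvaton, of constant Jordan mass $\tilde m\ge0$, source the equations through ensemble averages.

The covariance of each mode can be written as that of one complex solution $f_{\mathbf k}$ of

$$
\frac{d}{dt}\big(v\Omega^2\dot f_{\mathbf k}\big)+v\Omega^2\varpi_{\mathbf k}^2f_{\mathbf k}=0,\qquad \varpi_{\mathbf k}^2=h^{ij}k_ik_j+\tilde m^2\Omega^2, \tag{20}
$$

with $\langle\chi^2\rangle=\sum|f_{\mathbf k}|^2$. We call a mode *non-degenerate* if its conserved Wronskian $J=v\Omega^2\,{\rm Im}(\bar f\dot f)$ is non-zero. This fails only when all realisations of the mode are multiples of a single real solution.

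**Theorem 3.** *Suppose $\dot v(t_0)>0$. Assume either that $\tilde m>0$ and one mode is non-degenerate, or that $\tilde m=0$ and three modes with linearly independent wave vectors are non-degenerate. Then, however small their amplitudes, all past-directed timelike curves from $t_0$ have uniformly bounded Jordan length.*

*Proof.* All integrals below run over the whole past of $t_0$. The Hamiltonian constraint prevents $\dot v$ from vanishing, so $\dot v>0$ throughout. The spatial trace of the Einstein equations gives

$$
\frac{\ddot v}{v}=h^{ij}R_{ij}=3V+\Omega^2h^{ij}\langle\partial_i\chi\partial_j\chi\rangle+\frac32\tilde m^2\Omega^4\langle\chi^2\rangle\ \ge\ \Omega^2\varpi_{\mathbf k}^2|f_{\mathbf k}|^2 .
$$

Fix a non-degenerate mode, and define $d\sigma=dt/(v\Omega^2)$ and $dM=v\Omega^2\varpi^2dt$. Then (20) reads $f_{\sigma\sigma}=-M_\sigma f$, and the inequality above gives

$$
\int|f|^2dM\le\dot v(t_0). \tag{21}
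$$

We now use the argument behind Weyl's limit-circle alternative [15]. Let $y$ be either $1$ or $\sigma$. Because $J\ne0$, there is a unique complex function $\zeta$ with $y={\rm Re}(\zeta f)$ and $y_\sigma={\rm Re}(\zeta f_\sigma)$. The equation $y_{\sigma\sigma}=0$ gives

$$
d\zeta=-\frac{i}{J}\,y\bar f\,dM,\qquad\text{so}\qquad |d\zeta|\le\frac{|\zeta|\,|f|^2}{|J|}\,dM .
$$

By (21) and Gronwall's inequality, $\zeta$ is bounded. Hence $\int(1+\sigma^2)\,dM<\infty$. The Cauchy–Schwarz inequality then gives

$$
\Big(\int\varpi\,dt\Big)^2\le\int(1+\sigma^2)\,dM\int\frac{d\sigma}{1+\sigma^2}<\infty . \tag{22}
$$

If $\tilde m>0$, then $\Omega\le\varpi/\tilde m$, so $\int\Omega\,dt<\infty$.

If $\tilde m=0$, the Gram determinant of the three wave vectors is a positive constant times $v^{-2}$. The inequality of arithmetic and geometric means gives $\sum\varpi_{\mathbf k}^2\gtrsim v^{-2/3}$. It follows from (22) that $\int v^{-1/3}dt<\infty$, and from $\int dM<\infty$ that $\int\Omega^2v^{1/3}dt<\infty$. Cauchy–Schwarz again gives $\int\Omega\,dt<\infty$.

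In both cases, this integral bounds the Jordan length of every past-directed timelike curve from $t_0$. ∎

## IV. CONCLUSION

We have determined which features of the Jordan frames of power-law inflation survive general small perturbations. Super-inflation survives. So does its blue curvaton index $2(\gamma-1)/(p-1)$, which is exact for all nearby geometries and all states with bounded occupation numbers.

The bounce on the attractor does not survive. It is replaced, for $\gamma>\sqrt{3p}$, by an open set of complete bounces with bounded curvature, which is stable under gravitational, inflaton and electromagnetic perturbations. For anisotropic backgrounds with positive Kasner exponents, the sharp condition is $\beta q>1$.

These results have definite limits. The Einstein frame remains singular, so the observation of Ref. [4] about gravitons still applies. Theorem 1 fixes the exponent of the spectrum, but allows its amplitude and bounded features to depend on the state. The stable isotropic bounces begin at finite conformal time, so the asymptotic vacuum used in Ref. [1] is unavailable there, and we make no claim about their large-scale tilt.

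Finally, Theorem 2 treats the curvaton as a test field, and Theorem 3 shows why. In a homogeneous geometry, non-degenerate classical fluctuations restore a finite age for every coupling function. That proof uses positivity of $\langle\chi^2\rangle$ and $\langle(\partial_i\chi)^2\rangle$, which renormalised expectation values need not obey. Whether a quantum curvaton can gravitate and still leave the Jordan frame complete remains open.
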